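\documentclass[12pt]{article}
\usepackage{amssymb}

\newcommand{\Sig}[1]{{\bf\Sigma}^0_{#1}}
\newcommand{\Pii}[1]{{\bf\Pi}^0_{#1}}
\newcommand{\Sigs}[1]{{\bf\Sigma}^*_{#1}}
\newcommand{\Piis}[1]{{\bf\Pi}^*_{#1}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\dom}{{\rm dom}}
\newenvironment{proof}{\par\noindent Proof\par\noindent}{\par\noindent QED\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{center}
{\large A Long Borel Hierarchy in a Feferman-Levy Model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center} Abstract \end{center}
\begin{quote}
Miller proved that ZF is consistent with the Borel hierarchy on the reals
having length $\omega_2$. We give a short proof. The Feferman-Levy model
itself has this property, provided it is built over a model of Martin's Axiom
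with $2^{\aleph_0}>\aleph_\omega$. The length remains $\omega_2$ if each
additive class is required to be closed under countable unions, which answers
a question of Miller.
\end{quote}

\begin{center}
Introduction
\end{center}

The following definitions are made in ZF. The Borel sets are the members of
the least family of subsets of $2^\omega$ which includes the clopen sets and
is closed under unions and intersections of $\omega$-sequences. They are
sorted into levels by recursion:
\begin{enumerate}
\item $\Sig{0}$ and $\Pii{0}$ both consist of the clopen sets.
\item For $\alpha>0$, $\Sig{\alpha}$ consists of the unions of
$\omega$-sequences from $\Pii{<\alpha}=\bigcup_{\beta<\alpha}\Pii{\beta}$.
\item For $\alpha>0$, $\Pii{\alpha}$ consists of the intersections of
$\omega$-sequences from $\Sig{<\alpha}=\bigcup_{\beta<\alpha}\Sig{\beta}$.
\end{enumerate}
Complementation exchanges $\Sig{\alpha}$ and $\Pii{\alpha}$, and both classes
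are contained in $\Sig{\beta}\cap\Pii{\beta}$ when $\alpha<\beta$. The
\emph{length} of the hierarchy is the first $\alpha$ for which every Borel set
belongs to $\Sig{<\alpha}$.

In ZFC the length is $\omega_1$, by a theorem of Lebesgue (see \cite{kechris}).
Feferman and Levy (see \cite{jech}) collapsed the cardinals below
$\aleph_\omega$ and obtained a model of ZF in which the reals are a countable
union of countable sets. There the length is finite. Komj\'ath asked whether
it could instead exceed $\omega_1$, and Miller answered with the main theorem
of \cite{long}:

\begin{quote}
{\bf Theorem \ref{main}.} {\it If ZF is consistent, then so is ZF together
with the statement that the Borel hierarchy on $2^\omega$ has length exactly
$\omega_2$.}
\end{quote}

Miller begins with the Feferman-Levy model over $L$ and forms a second
symmetric extension, adding Cohen reals along a well-founded tree of rank
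$\omega_2$. He bounds the ranks of the resulting Borel sets from below by an
inductive automorphism argument about iterated meager ideals, combined with a
level-by-level Baire property.

We change the ground model and use only the Feferman-Levy construction. No
tree of generic reals, meager ideals or forcing over a choiceless model are
needed. Let $M\subseteq N\subseteq M[G]$ be the ground model, the Feferman-Levy
model and the full generic extension, and let $X$ be the set of reals of $M$.
In the ZFC model $M[G]$, every relatively Borel subset of $X$ is a countable
union of traces of Borel sets of $N$. So a bound below $\omega_2^N$ on the
hierarchy in $N$ would give a countable bound on the hierarchy of $X$ in
$M[G]$. If $M$ satisfies Martin's Axiom (MA) and
$2^{\aleph_0}>\aleph_\omega$, then a Borel function of $M[G]$ maps $X$ onto
$2^\omega$, and Lebesgue's diagonal argument excludes such a bound. The same
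proof answers a question from \cite{long} (Theorem \ref{closed}). We do not
reprove the results of \cite{long} about other lengths.

The closest earlier argument is in another paper of Miller \cite{omega1}. He
shows in ZFC + MA that the $\kappa$-Borel hierarchy has length $\kappa^+$ for
infinite $\kappa<2^{\aleph_0}$, by composing a universal set with a surjection
obtained from a Q-set. Lemma \ref{diagonal} adapts that idea to a collapse
extension. This form of diagonalization goes back to Bing, Bledsoe and Mauldin
and to Rec{\l}aw (see \cite[\S3]{book}). Lemma \ref{algebra} is a simple case
of the familiar passage from Borel sets in a collapse extension to uncountable
codes in the ground model, as in Stern \cite{stern}. Our contribution is to
apply these ideas to the Feferman-Levy model.

Besides the basic theory of forcing and symmetric models
\cite{kunen,jech}, we quote three textbook facts. Subsets of $\omega$ are
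identified with points of $2^\omega$.
\begin{enumerate}
\item[(A)] (Solovay-Tennenbaum; see \cite[VIII \S6]{kunen}.) If ZF is
consistent, so is ZFC + MA + $2^{\aleph_0}=\aleph_{\omega+1}$.
\item[(B)] (Almost disjoint coding, Martin-Solovay; see \cite[II \S2]{kunen}.)
Assume ZFC + MA and $|I|<2^{\aleph_0}$. There are sets $a_i\subseteq\omega$ for
$i\in I$ such that every $S\subseteq I$ has the form
$\{i: x\cap a_i\mbox{ is infinite}\}$ for some $x\subseteq\omega$. (Any almost
disjoint family of infinite sets will do.)
\item[(C)] (Lebesgue; see \cite[22.3]{kechris}.) Assume ZFC and
$1\leq\alpha<\omega_1$. There is a Borel set
$U\subseteq 2^\omega\times 2^\omega$ such that every $\Sig{\alpha}$ subset of
$2^\omega$ is a section $U_y=\{x:(y,x)\in U\}$.
\end{enumerate}

\begin{center}
Proof of Theorem \ref{main}
\end{center}

By (A), and with the usual convention for relative consistency proofs, we may
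fix a countable transitive model $M$ of ZFC + MA +
$2^{\aleph_0}=\aleph_{\omega+1}$. Put
$$\kappa_n=\aleph_n^M,\qquad \kappa=\aleph_\omega^M,\qquad
\lambda=\aleph_{\omega+1}^M,\qquad X=2^\omega\cap M.$$

We recall the Feferman-Levy construction. In $M$ let $\PP$ be the set of finite
partial functions $p$ on $\omega\times\omega$ with $p(n,m)\in\kappa_n$, ordered
by reverse inclusion. It has size $\kappa$. The permutations of
$\omega\times\omega$ which preserve first coordinates act on $\PP$ by
$\pi p=p\circ\pi^{-1}$. Let $H_n$ be the normal subgroup of those which fix
$n\times\omega$ pointwise. Take $G$ to be $\PP$-generic over $M$, and let $N$
be the symmetric model given by the filter which the $H_n$ generate. Then $N$
is a transitive model of ZF and $M\subseteq N\subseteq M[G]$.

The first lemma is due to Feferman and Levy. We include the proof to show that
it does not depend on the cardinal arithmetic of $M$.

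\begin{lemma}\label{cardinals}
In $N$, $\omega_1=\kappa$, $\omega_2=\lambda$, and $\omega_2$ is regular. In
$M[G]$, $\PP$ is countable and $\omega_1=\lambda$.
\end{lemma}
\begin{proof}
The generic surjection $m\mapsto(\bigcup G)(n,m)$ from $\omega$ onto $\kappa_n$
has a canonical name fixed by $H_{n+1}$. So each $\kappa_n$ is countable in
$N$.

Let $f:\omega\to\kappa$ be in $N$, with a name $\dot f$ fixed by $H_n$. Suppose
that $q\Vdash\dot f(k)=\xi$ and $r\Vdash\dot f(k)=\eta$, where $q$ and $r$ have
the same restriction to $n\times\omega$. Some $\pi\in H_n$ moves the rest of
$\dom(q)$ off $\dom(r)$. Then $\pi q$ is compatible with $r$ and forces
$\dot f(k)=\xi$, so $\xi=\eta$. In $M$ there are at most $\kappa_n$ such
restrictions, hence at most $\kappa_n$ possible values of $\dot f$. Thus $f$ is
not onto, and $\omega_1^N=\kappa$.

Since $M[G]$ satisfies choice, $\kappa$ and $\PP$ are countable there. Since
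$|\PP|<\lambda$ in $M$, $\lambda$ is a regular cardinal in $M[G]$, and so also
in $N$. Every ordinal below $\lambda$ has size at most $\kappa$ already in $M$.
It follows that $\lambda=\omega_2^N=\omega_1^{M[G]}$.
\end{proof}

In $M$ define \emph{codes} inductively. Each $s\in 2^{<\omega}$ is a code. If
$c$ is a code, so is $\neg c$. If $(c_\xi:\xi<\kappa)$ is a sequence of codes,
then $\bigvee_{\xi<\kappa}c_\xi$ is a code. Both $M$ and $N$ can evaluate these
codes, by the recursion
$$B(s)=\{x\in 2^\omega:s\subseteq x\},\quad
B(\neg c)=2^\omega\setminus B(c),\quad
B\Big(\bigvee_{\xi<\kappa}c_\xi\Big)=\bigcup_{\xi<\kappa}B(c_\xi).$$
Let $\KK\in M$ be the family of all the sets $B^M(c)$. In $M$, where choice
holds, $\KK$ is closed under complements in $X$ and under unions of at most
$\kappa$ sets.

\begin{lemma}\label{lift}
Every member of $\KK$ has the form $A\cap X$, where $A$ is a Borel set of $N$.
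\end{lemma}
\begin{proof}
Induction on $c$ gives $B^M(c)=B^N(c)\cap X$. It also shows that $B^N(c)$ is
Borel in $N$. The only step to check is $\bigvee$, and in $N$ we have
$$\bigcup_{\xi<\kappa}B(c_\xi)=
\bigcup_{n<\omega}\;\bigcup_{\xi<\kappa_n}B(c_\xi).$$
Each inner union is Borel because $\kappa_n$ is countable. So the outer union
is the union of an $\omega$-sequence of Borel sets.
\end{proof}

The next two lemmas take place in $M[G]$. There we write $\Sig{\alpha}(X)$,
$\Pii{\alpha}(X)$ and ${\rm Borel}(X)$ for the families of traces on $X$ of
$\Sig{\alpha}$, $\Pii{\alpha}$ and Borel sets. Because $M[G]$ satisfies choice,
for $\alpha\geq1$ the class $\Sig{\alpha}(X)$ is closed under countable unions
and $\Pii{\alpha}(X)$ under countable intersections.

\begin{lemma}\label{algebra}
In $M[G]$, every set in ${\rm Borel}(X)$ is a countable union of members of
$\KK$.
\end{lemma}
\begin{proof}
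The family of such unions contains the basic clopen subsets of $X$ and is
closed under countable unions. It is enough to show that it is closed under
complements in $X$.

Let $A=\bigcup_{n<\omega}f(n)$, where $f:\omega\to\KK$ is in $M[G]$. Take a
name $\dot f$ for $f$ and $p_0\in G$ forcing $\dot f:\omega\to\check\KK$.
Working in $M$, for $p\leq p_0$ let
$$C_p=\{x\in X: p\Vdash\forall n\;\;\check x\notin\dot f(n)\}.$$
The conditions deciding $\dot f(n)$ are dense below $p_0$, so
$$X\setminus C_p=\bigcup\{K\in\KK:\exists q\leq p\;\exists n\;\;
q\Vdash\dot f(n)=\check K\}.$$
Each pair $(q,n)$ contributes at most one $K$, and there are at most $\kappa$
pairs. Hence $C_p\in\KK$. By the forcing theorem
$$X\setminus A=\bigcup\{C_p:p\in G,\ p\leq p_0\},$$
and in $M[G]$ this union is countable.
\end{proof}

Martin's Axiom is used only in the following lemma.

\begin{lemma}\label{diagonal}
In $M[G]$, if $1\leq\alpha<\omega_1$, then some set in ${\rm Borel}(X)$ is not
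in $\Sig{\alpha}(X)$.
\end{lemma}
\begin{proof}
Apply (B) in $M$ to $I=\PP\times\omega$, obtaining sets $a_{p,n}$. In $M[G]$
define $h:2^\omega\to2^\omega$ by
$$h(x)=\{n:\exists p\in G\;\; x\cap a_{p,n}\mbox{ is infinite}\}.$$
As $G$ is countable, $h$ is a Borel function. It maps $X$ onto $2^\omega$.
Indeed, let $y\subseteq\omega$ have the name $\dot y$. By (B) in $M$ there is
$x\in X$ such that for all $p$ and $n$
$$x\cap a_{p,n}\mbox{ is infinite}\quad\mbox{iff}\quad p\Vdash n\in\dot y,$$
and then $h(x)=y$.

Take $U$ from (C), applied in $M[G]$, and put
$$D=\{x\in X:(h(x),x)\notin U\}.$$
Then $D\in{\rm Borel}(X)$. If $D$ were in $\Sig{\alpha}(X)$, we would have
$D=U_y\cap X$ for some $y$, and $y=h(x)$ for some $x\in X$. For this $x$ we get
$x\in D$ iff $(h(x),x)\in U$ iff $x\notin D$, which is absurd.
\end{proof}

\begin{theorem}\label{main}
If ZF is consistent, then so is ZF together with the statement that the Borel
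hierarchy on $2^\omega$ has length exactly $\omega_2$.
\end{theorem}
\begin{proof}
We check the statement in $N$. Given an $\omega$-sequence of sets from
$\Sig{<\omega_2}$, the least levels at which they appear are bounded below
$\omega_2$, since $\omega_2$ is regular. So their union and their intersection
are in $\Sig{<\omega_2}$. Thus the length is at most $\omega_2$.

For the lower bound, observe that for all $\alpha<\lambda$:
\begin{quote}
$(*)$ If $A$ is $\Sig{\alpha}$ (or $\Pii{\alpha}$) in $N$, then $A\cap X$ is in
$\Sig{\alpha}(X)$ (respectively $\Pii{\alpha}(X)$) in $M[G]$.
\end{quote}
For $\alpha=0$ this holds because a clopen set is a finite union of basic ones,
the compactness of $2^\omega$ being a theorem of ZF. It follows for all
$\alpha$ by induction, since every $\omega$-sequence in $N$ is also in $M[G]$.

Now suppose that every Borel set of $N$ is $\Sig{\alpha}$ in $N$, where
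$1\leq\alpha<\omega_2^N$. By Lemma \ref{lift} and $(*)$ we have
$\KK\subseteq\Sig{\alpha}(X)$ in $M[G]$. This class is closed under countable
unions, so Lemma \ref{algebra} gives ${\rm Borel}(X)\subseteq\Sig{\alpha}(X)$.
But $\alpha<\omega_1^{M[G]}$ by Lemma \ref{cardinals}, and this contradicts
Lemma \ref{diagonal}.
\end{proof}

\begin{center}
Classes closed under countable unions
\end{center}

Without choice, $\Sig{\alpha}$ need not be closed under countable unions, and
Miller \cite{long} also considers a hierarchy with this closure built in. Let
$\Sigs{0}=\Piis{0}$ be the clopen sets. For $\alpha>0$ let $\Sigs{\alpha}$ be
the closure of $\Piis{<\alpha}$ under countable unions, and $\Piis{\alpha}$ the
closure of $\Sigs{<\alpha}$ under countable intersections. The sets of high
rank in his construction are iterated countable unions of finite sets, so they
all lie in $\Sigs{2}$. He asks whether the length of this hierarchy can exceed
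$\omega_1$. It can.

\begin{theorem}\label{closed}
In $N$, the first $\alpha$ for which every Borel set belongs to
$\Sigs{<\alpha}$ is $\omega_2$.
\end{theorem}
\begin{proof}
By induction $\Sig{\alpha}\subseteq\Sigs{\alpha}$ and
$\Pii{\alpha}\subseteq\Piis{\alpha}$, which gives the upper bound. For the
lower bound it suffices to prove $(*)$ for sets $A$ which are $\Sigs{\alpha}$
(or $\Piis{\alpha}$) in $N$. The last paragraph of the proof of Theorem
\ref{main} then applies unchanged.

We use induction on $\alpha$, the case $\alpha=0$ being as before. In $N$ the
class $\Sigs{\alpha}$ is obtained from $\Piis{<\alpha}$ by transfinitely
iterating the operation of countable union. The sets at the start of this
iteration have their traces in $\Sig{\alpha}(X)$, by the induction hypothesis.
So do the sets at each later stage, because $\Sig{\alpha}(X)$ is closed under
countable unions in $M[G]$. The argument for $\Piis{\alpha}$ is dual.
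\end{proof}

\end{document}
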